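\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sop}{S^{\mathrm{op}}}
\newcommand{\sopas}{\sop*_\alpha A*_\alpha S}
\newcommand{\atpm}{A[t_+,t_-;\alpha]}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{noname}[lemma]{}

\begin{document}

\title{Purely infinite fractional skew monoid rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a submonoid $S$ of a group $G=S^{-1}S$ act on a ring $A$ by corner
isomorphisms, not all of them unital, and let $R=\sopas$. Ara,
Gonz\'alez-Barroso, Goodearl and Pardo proved that $R$ is purely
infinite simple when the action is outer and $A$ is simple, is strictly
unperforated, and has nonzero idempotents in all nonzero right ideals.
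We replace outerness by the necessary condition that $R$ be simple, and
unperforation by $\omega$-comparison. For almost unperforated exchange
rings we remove the simplicity of $A$: when $G$ is abelian or has
subexponential growth, $R$ is purely infinite as soon as it is simple,
and the same holds for every amenable $G$ under a freeness condition
that concerns only abelian idempotents. Finally, examples show that the
hypotheses of amenability, of comparison, and of existence of
idempotents cannot be deleted.
\end{abstract}
\maketitle

\section*{Introduction}

Let $S$ be a submonoid of a group $G$ with $G=S^{-1}S$, and let $\alpha$
be an action of $S$ on a unital ring $A$ by corner isomorphisms
$\alpha_s\colon A\to p_sAp_s$. The \emph{fractional skew monoid ring}
$R=\sopas$ is obtained by adjoining to $A$ a monoid homomorphism
$s\mapsto s_+$ and elements $s_-$, universally subject to
$s_+a=\alpha_s(a)s_+$, $s_-s_+=1$ and $s_+s_-=p_s$. When $S=\Z^+$, it is
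written $\atpm$. These rings were introduced by Ara, Gonz\'alez-Barroso,
Goodearl and Pardo \cite{AGGP} as algebraic counterparts of crossed
products of C*-algebras by endomorphisms. The main theorem of that paper
\cite[Theorem 5.3]{AGGP} states that $R$ is purely infinite simple under
the following hypotheses:
\begin{enumerate}
\item $p_s\ne1$ for some $s\in S$;
\item $\alpha$ is outer;
\item $A$ is simple;
\item $A$ is strictly unperforated;
\item $A$ has property (SP), that is, each nonzero right ideal of $A$
contains a nonzero idempotent.
\end{enumerate}

Criteria for the simplicity of $R$ have since been found in greater
generality, see \cite{COP} and \cite{NO}. On pure infiniteness, the
strongest results known to us concern commutative coefficients and are
phrased dynamically. Glasner and Liu \cite{GL} proved comparison for all
actions of countably infinite amenable groups on compact
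zero-dimensional spaces. Elek and Tim\'ar \cite{ET}, in the principal
case, and Liu, Ma and Wu \cite{LMW} then showed that minimal amenable
ample groupoids without invariant probability measures are purely
infinite. In the other direction, Boldrini and Prasad \cite{BP} found
minimal actions of free groups without comparison. For noncommutative
coefficients, Rainone \cite{Rai} obtained purely infinite C*-crossed
products by assuming that a type semigroup built from the action is
almost unperforated.

In this paper we keep hypothesis (1) and examine the other four. Our main
result, Theorem \ref{main}, says that $R$ is purely infinite simple
\emph{if and only if it is simple}, in each of the following situations:
\begin{enumerate}
\item[(a)] $A$ is simple with (SP), and $V(A)$ has $\omega$-comparison;
\item[(b)] $A$ is an almost unperforated exchange ring with no simple
artinian factor ring;
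\item[(c)] $A$ is an almost unperforated exchange ring, $G$ is amenable,
and the action satisfies the freeness condition (TF) of (\ref{defs}).
\end{enumerate}
Case (a) contains the theorem of \cite{AGGP}. Condition (TF) is vacuous
when $A$ has no nonzero abelian idempotents, and it can be omitted when
$G$ has subexponential growth. In particular, every simple ring $\atpm$
with $A$ ultramatricial and $\alpha(1)\ne1$ is purely infinite. No
comparison property of the action is assumed in any of the three cases.

Section 1 reduces the problem to idempotents of $A$, by an argument that
tolerates inner automorphisms. Section 2 treats actions of amenable
groups on refinement monoids. Its central result, Proposition
\ref{threetwo}, extends the three-to-two theorem of \cite{GL} from
monoids of integer-valued functions to all conical refinement monoids, at
the cost of an error term which almost unperforation then absorbs. The
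main theorem is proved in Section 3.

It is natural to hope that (4) or (5) could simply be deleted. In Section
4 we show that neither can, even when $S=\Z^+$ and the other four
hypotheses hold (Theorems \ref{ex1} and \ref{ex2}). We also show that
(c) fails for free groups. Two questions remain undecided: whether (TF)
is needed in (c) for amenable groups of exponential growth, and whether
the exchange property in (c) can be weakened to (SP).

Rings are unital, and $V(A)$ is the monoid of isomorphism classes of
finitely generated projective right $A$-modules. Commutative monoids
carry the algebraic preorder. Results of \cite{AGGP} are numbered as in
its arXiv version of July 2003.

\section{Reduction to idempotents}

\begin{noname}\label{data}
The notation $A$, $S$, $G$, $\alpha$, $R$ of the Introduction is fixed in
Sections 1 and 3. By \cite[(1.13)]{AGGP}, $R$ is $G$-graded with $R_1=A$,
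and each element of $R_g$ has the form $s_-at_+$ with $s^{-1}t=g$ and
$a\in p_sAp_t$. The \emph{length} of an element is the number of its
nonzero homogeneous components.

For matrices $a,b$ over a ring, write $a\lesssim b$ if $a=xby$ for some
matrices $x,y$. The ring is indicated by a subscript when necessary, and
$n{\cdot}a$ is the block sum of $n$ copies of $a$. By \cite[Theorem
1.6]{AGP}, a ring is purely infinite simple if and only if it is not a
division ring, is nonzero, and satisfies $1\lesssim\rho$ for all nonzero
elements $\rho$.
\end{noname}

\begin{noname}\label{defs}
Call an idempotent $e\in A$ \emph{abelian} if no nonzero idempotent
$f\in A$ satisfies $2{\cdot}f\lesssim_A e$. We shall use the following
condition.
\begin{itemize}
\item[(TF)] If $e\in A$ is an abelian idempotent and $1\ne g\in G$, then
no nonzero element of $eR_ge$ commutes with all the idempotents of $eAe$.
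\end{itemize}
When $A$ is the algebra of locally constant functions on a Cantor set,
this is topological freeness.
\end{noname}

\begin{lemma}\label{sp}
Assume that $A$ has {\rm(SP)}, and let $e,f\in A$ be idempotents.

{\rm(a)} If $0\ne a\in eAf$, then $ab$ is a nonzero idempotent for some
$b\in fAe$. This idempotent satisfies $ab\le e$ and $ab\lesssim_A f$.

{\rm(b)} If $0\ne x\in R_g$, then $xR_{g^{-1}}$ contains a nonzero
idempotent.

{\rm(c)} If $A$ is simple and $e$ is nonzero and abelian, then $A$ is
artinian.
\end{lemma}

\begin{proof}
(a) If $ac$ is a nonzero idempotent, take $b=fce$.

(b) Write $x=s_-at_+$ as in (\ref{data}), and choose $b\in p_tAp_s$ by
(a). Then $x(t_-bs_+)=\alpha_s^{-1}(ab)$.

(c) By (a), any two nonzero idempotents of $A$ have equivalent nonzero
subidempotents. Hence $eAe$ has no nontrivial idempotents, and (a) shows
that it is a division ring. Thus the simple ring $A$ has nonzero socle.
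\end{proof}

The next proof opens with the minimal length argument of \cite[Theorem
5.3]{AGGP}. There, outerness forces the length to be $1$. Here it may be
larger, and we use instead the room available in a nonabelian corner.

\begin{theorem}\label{dominate}
Assume that $R$ is simple and that {\rm(SP)} and {\rm(TF)} hold. For each
nonzero $\rho\in R$, there is a nonzero idempotent $f\in A$ with
$f\lesssim_R\rho$.
\end{theorem}

\begin{proof}
We may assume that no nonzero $x\rho y$ is shorter than $\rho$. By Lemma
\ref{sp}(b), some $\rho_gy$ with $y\in R_{g^{-1}}$ is a nonzero
idempotent $e$. Replacing $\rho$ by $e\rho ye$, we get $\rho\in eRe$ and
$\rho_1=e$. For an idempotent $f\in eAe$, the elements $f\rho(e-f)$ and
$(e-f)\rho f$ are shorter than $\rho$, so they vanish. Thus $\rho$, and
each of its components, commutes with all the idempotents of $eAe$. If
some nonzero $f\le e$ is abelian, then $f\rho=f$ by (TF), and we are
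done.

Assume then that no nonzero $f\le e$ is abelian. After shrinking $e$ and
replacing $\rho$ by $e\rho$, we may suppose that $e=e'+e''$ with $e',e''$
orthogonal and equivalent in $A$. Since $e'+c$ is idempotent for
$c\in e'Ae''$, the element $\rho$ centralizes $e'Ae''$, and likewise
$e''Ae'$. These two sets generate $eAe$, so $\rho$ centralizes $eAe$.

As $R$ is simple, $e=\sum_{i=1}^nx_i\rho y_i$ with $x_i\in eR_{g_i}e$ and
$y_i\in R$. Start with $f=e$ and consider $x_1,\dots,x_n$ in turn. If
$fx_i\ne0$, Lemma \ref{sp}(b) gives a nonzero idempotent $f'=fx_iz$ with
$z\in R_{g_i^{-1}}$, and we replace $f$ by $f'f$. We arrive at a nonzero
idempotent $f\le e$ such that, for each $i$, either $fx_i=0$ or
$f=fx_iz_i$ for some $z_i\in eR_{g_i^{-1}}$. Both properties survive
further shrinking of $f$. Discard the indices of the first kind. For the
others, $\phi_i(a)=z_iax_i$ defines an isomorphism of $fAf$ onto the
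corner $\phi_i(f)A\phi_i(f)$ of $eAe$, and $fx_i=fx_i\phi_i(f)$.

We now shrink $f$ until $\bigoplus_i\phi_i(f)\lesssim_Ae$. Suppose that
$\bigoplus_{i<k}\phi_i(f)\lesssim_Aq$, where $q\le e$ and $e-q$ is full
in $eAe$; initially $q=0$. Then $\phi_k(f)A(e-q)\ne0$. By Lemma
\ref{sp}(a) and the absence of abelian idempotents, we can shrink $f$ so
that $2{\cdot}\phi_k(f)\lesssim_Ae-q$. Choose $q'\le e-q$ equivalent to
$\phi_k(f)$ with $q'\lesssim_Ae-q-q'$. Then $e-q-q'$ is full, and the
induction continues with $q+q'$.

Hence $\bigoplus_i\phi_i(f)=cd$ for a column $c$ and a row $d$ over
$eAe$. Since $\rho$ centralizes $eAe$, we conclude that
$$f=\sum_ifx_i\phi_i(f)\rho y_if\ \lesssim\ \bigoplus_i\phi_i(f)\rho
=c\rho d\ \lesssim\ \rho.\qedhere$$
\end{proof}

\section{Actions on refinement monoids}

\begin{noname}\label{mdata}
In this section $M$ is a conical refinement monoid, $G$ is any group
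acting on $M$ by automorphisms, and $0\ne u\in M$. As in \cite{Rai},
write $x\precsim y$ if $x=\sum x_i$ and $\sum g_ix_i\le y$ for some
$x_i\in M$ and $g_i\in G$. This relation is additive, and it is
transitive by refinement. The action is \emph{minimal} if each element of
$M$ lies below a finite sum of translates of any given nonzero element.
A monoid is \emph{almost unperforated} if $(k+1)x\le ky$, with $k\ge1$,
implies $x\le y$.

For $n\ge1$, let $J_n$ be the set of elements lying below a finite sum of
elements $z$ with $nz\le u$.
\end{noname}

We need the following fact (cf.\ \cite[Lemma 1.9]{W1}). If
$nz=a_1+\dots+a_k$, then
\begin{equation}\label{W}
z=\sum_\nu z_\nu\qquad\text{and}\qquad a_i=\sum_\nu\nu_iz_\nu
\end{equation}
for some $z_\nu\in M$, where $\nu$ runs over the $k$-tuples of
nonnegative integers with sum $n$. To see this, refine the given
equation, and take a common refinement of the $n$ resulting
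decompositions of $z$.

\begin{lemma}\label{div}
{\rm(a)} If $klz\le a_1+\dots+a_k$, then $z=z_1+\dots+z_k$ with
$lz_i\le a_i$.

{\rm(b)} If $x\le mz$ and $l\ge1$, then $x=ly+r$ with $r\le lz$.

{\rm(c)} If $d\in J_n$, then $d\le mz$ for some $m$ and some $z$ with
$nz\le u$.
\end{lemma}

\begin{proof}
(a) After decreasing the $a_i$ we have equality. In (\ref{W}), each $\nu$
then has an entry $\nu_i\ge l$, and we assign $z_\nu$ to one such $i$.

(b) By (\ref{W}), $z=\sum_jz_j$ and $x=\sum_jjz_j$. Divide each $j$ by
$l$ with remainder.

(c) It suffices to treat $d=z_1+z_2$ with $nz_1,nz_2\le u$. Write
$u=nz_1+u'$. Applying (\ref{W}) to $nz_2\le nz_1+u'$ gives $z_2=z'+z''$
with $z'\le nz_1$ and $nz''\le u'$. Take $z=z_1+z''$.
\end{proof}

\begin{lemma}\label{absorb}
Assume that $M$ is almost unperforated, the action is minimal, and
$2u\precsim u$. For each nonzero $e\in M$, there is an $n$ such that
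$d\precsim2e$ whenever $d\le u$ and $d\in J_n$.
\end{lemma}

\begin{proof}
Write $u\le g_1e+\dots+g_ke$. Then $(k+2)u\precsim u\precsim ke$, say
$(k+2)u=x_1+\dots+x_r$ with $\sum h_ix_i\le ke$. Set $n=rk(k+1)$.

Given $d$, choose $z$ as in Lemma \ref{div}(c). We have $(k+2)d=\sum x_i'$
with $x_i'\le x_i$. Lemma \ref{div}(b) gives $x_i'=(k+1)y_i+r_i$ with
$r_i\le(k+1)z$. Thus $(k+2)d\le(k+1)(\sum y_i+rz)$, whence
$d\le\sum y_i+rz$. Now $(k+1)\sum h_iy_i\le ke$, and so
$\sum y_i\precsim e$. Finally, $k(k+1)rz\le\sum g_je$, so Lemma
\ref{div}(a) yields $rz=\sum z_j$ with $(k+1)z_j\le g_je$. Then
$(k+1)\sum g_j^{-1}z_j\le ke$, and so $rz\precsim e$.
\end{proof}

\begin{noname}\label{vmeas}
Let $\Lambda$ be a countable conical refinement monoid. A
\emph{V-measure} on a compact metrizable zero-dimensional space is a
finitely additive $\Lambda$-valued map $\mu$ on its clopen sets,
vanishing only on $\varnothing$, such that each decomposition
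$\mu(W)=\lambda_1+\lambda_2$ comes from a clopen partition of $W$. By
Dobbertin's theorem \cite[Theorem 3.4]{Dob}, every element of $\Lambda$
is the total mass of a V-measure. By Vaught's back-and-forth theorem, two
V-measures with the same total mass correspond under a homeomorphism. See
\cite[Chapter 4]{W3} for both results.
\end{noname}

If $M=C(X,\Z^+)$ with $X$ compact, then $J_n=0$ for large $n$, and the
next proposition becomes \cite[Theorem B]{GL}. We follow Glasner and Liu
in singling out the inequality $3u\precsim2b$ and in viewing it as a
clopen matching problem. We also use two familiar devices: directing
edges towards short cycles (as in \cite{GS}), and obtaining a direction
in a tree from amenability (as in \cite{Ad}). The difficulty for general
$M$ is that the graph which arises need not be amenable.

\begin{proposition}\label{threetwo}
Assume that $G$ is amenable and that $3u\precsim2b$. For every $n\ge1$,
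there is a decomposition $u=u'+d$ with $u'\precsim b$ and $d\in J_n$.
\end{proposition}

\begin{proof}
Write $3u=\sum x_i$ and $\sum g_ix_i+b'=2b$. These elements lie in a
countable refinement submonoid invariant under the $g_i^{\pm1}$. Choose
V-measures with values in it, both denoted $\mu$, on spaces $X$ and $Y$,
with total masses $u$ and $b$. They induce V-measures on
$H=X\times\{1,2,3\}$ and $Y\times\{1,2\}$. By (\ref{vmeas}), there are a
clopen partition $H=\bigsqcup H_i$ and an embedding $\theta$ of $H$ onto
a clopen subset of $Y\times\{1,2\}$, such that
$\mu(\theta W)=g_i\mu(W)$ for clopen $W\subseteq H_i$.

Let $\iota$ interchange the two copies of $Y$. Then
$\tau=\theta^{-1}\iota\theta$ is an involution without fixed points on a
clopen subset of $H$. If $h\in H_i$ and $\tau h\in H_j$, put
$c(h)=g_j^{-1}g_i$. Thus $c(\tau h)=c(h)^{-1}$, and
$\mu(\tau W)=c(h)\mu(W)$ for all small clopen neighbourhoods $W$ of $h$.

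Regard $h=(x,i)$ as an arrow with \emph{tail} $x$. Its \emph{head} is the
tail of $\tau h$, if $\tau h$ is defined. A subset of $X$ is
\emph{invariant} if it contains the head of every arrow whose tail it
contains. A \emph{selection} is a clopen set $\Sigma\subseteq H$ with
$\Sigma\cap\tau\Sigma=\varnothing$. Call $x\in X$ \emph{heavy} if it has
a clopen neighbourhood $W$ with $n\mu(W)\le u$. Let $L(\Sigma)$ be the
closed set of points that are neither heavy nor tails of arrows in
$\Sigma$.

It suffices to find a selection with $L(\Sigma)=\varnothing$. Indeed, let
$X'$ be its set of tails. Since $\theta\Sigma$ projects injectively to
$Y$, we have $\mu(X')\le\mu(\Sigma)\precsim b$, while
$\mu(X\setminus X')\in J_n$ by compactness.

Suppose there is no such selection. By compactness and Zorn's Lemma, some
closed invariant set $Z$ is minimal among those meeting every
$L(\Sigma)$. Put $H_Z=Z\times\{1,2,3\}$. A relatively clopen
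$\Sigma\subseteq H_Z$ with $\Sigma\cap\tau\Sigma=\varnothing$ is the
trace of a selection: extend it to a clopen set $\Sigma'$ and take
$\Sigma'\setminus\tau\Sigma'$. We call such sets selections on $Z$.

\smallskip
\emph{Step 1.} A \emph{trap} is a nonempty relatively clopen set
$W\subseteq Z$, together with a selection $\Sigma_0$ on $Z$ whose tails
and heads all lie in $W$, such that every point of $W$ is heavy or is a
tail of $\Sigma_0$. We claim that there are no traps.

Given a trap, add to $\Sigma_0$ all arrows with tail outside $W$ and head
in $W$, and add their tails to $W$. The result is again a trap. Iterating
gives traps $W\subseteq W'\subseteq\cdots$, whose union $O$ is open in
$Z$ and invariant. By the minimality of $Z$, some selection $\Sigma$ has
$L(\Sigma)\cap Z\subseteq O$. By compactness, after replacing our trap by
a later one, $L(\Sigma)\cap Z\subseteq W$. Then $\Sigma_0$, together with
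the arrows of $\Sigma$ having tail in $Z\setminus W$, is a selection on
$Z$ whose set $L$ misses $Z$. This contradiction proves the claim.

It follows that $Z$ has no heavy points, since otherwise we get a trap
with $\Sigma_0=\varnothing$. Also, $\tau$ is defined on all of $H_Z$,
since otherwise the arrows without heads give a trap.

\smallskip
\emph{Step 2.} A \emph{walk} from $x\in Z$ is a sequence of arrows
$w=(h_1,\dots,h_\ell)$, where $h_1$ has tail $x$ and the tail of
$h_{j+1}$ is the head of $h_j$. It is \emph{reduced} if
$h_{j+1}\ne\tau h_j$ for all $j$, and its \emph{label} is
$c(w)=c(h_\ell)\cdots c(h_1)$. A walk is determined by $x$ and its
\emph{code} in $\{1,2,3\}^\ell$. For a fixed code, the label and the
property of being reduced are locally constant in $x$, and each vertex of
the walk depends on $x$ through a local homeomorphism of $Z$.

Let $Z_\ell$ be the closed set of points from which there is a nonempty
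reduced closed walk of length at most $\ell$. We claim that each $Z_\ell$
is nowhere dense in $Z$. Otherwise take $\ell$ minimal. A single code
$(i_1,\dots,i_\ell)$ then gives reduced closed walks on a nonempty open
subset of $Z$. One of these walks has no vertex in $Z_{\ell-1}$, so its
vertices $v_0,\dots,v_{\ell-1}$ are distinct. Moving a small clopen
neighbourhood of $v_0$ along the code, we obtain disjoint relatively
clopen sets $W_0,\dots,W_{\ell-1}$, with $W_\ell=W_0$. The set
$\bigcup_jW_{j-1}\times\{i_j\}$ is a selection on $Z$. This is clear for
$\ell\ge3$; for $\ell=2$ it holds because the walks are reduced, and for
$\ell=1$ because $\tau$ has no fixed points. So $\bigcup W_j$ is a trap,
contradicting Step 1.

We deduce that \emph{fewer than $n$ reduced walks from any $x\in Z$ have
a given label $g$}. Suppose there are $n$ of them, all of length at most
$\ell$. Moving $x$ slightly and keeping the codes, we may assume that
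$x\notin Z_{2\ell}$, so that their endpoints are distinct. These walks
carry a small clopen neighbourhood $W$ of $x$ in $X$ to $n$ disjoint
sets, each of mass $g\mu(W)$. The endpoints are therefore heavy, contrary
to Step 1.

\smallskip
\emph{Step 3.} By amenability, there is a finite set $\Phi\subseteq G$
with $|\Phi\cap c(h)^{-1}\Phi|>\frac23|\Phi|$ for all $h\in H_Z$. The
reduced walks from $x\in Z$ form a tree $T_x$, rooted at the empty walk.
For $g\in\Phi$, let $C(x,g)$ be the connected component of the root in
$\{w\in T_x\mid c(w)g\in\Phi\}$. By Step 2, it has fewer than $n|\Phi|$
elements. Its walks thus have bounded length, and so its set of codes is
locally constant in $x$.

For an arrow $h$ with tail $x$, let $\beta(h,g)$ be the proportion of the
walks in $C(x,g)$ that begin with $h$. Let $y$ be the head of $h$.
Prefixing $\tau h$ and reducing is a tree isomorphism $T_x\to T_y$. It
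takes the walks that begin with $h$ onto those that do not begin with
$\tau h$. When $g$ and $c(h)g$ both lie in $\Phi$, it takes $C(x,g)$ onto
$C(y,c(h)g)$, and hence
$$\beta(h,g)+\beta(\tau h,c(h)g)=1.$$
The average $\beta(h)=|\Phi|^{-1}\sum_{g\in\Phi}\beta(h,g)$ is therefore
a locally constant function on $H_Z$ with
$\beta(h)+\beta(\tau h)>\frac23$. Its values at the three arrows with a
given tail add up to at most $1$. Consequently
$\{h\mid\beta(h)\le\frac13\}$ is a selection on $Z$ having every point of
$Z$ as a tail. This contradicts the choice of $Z$.
\end{proof}

\begin{theorem}\label{monoid}
Assume that $M$ is almost unperforated, the action is minimal, and
$2u\precsim u$. If $G$ is amenable, or if $u\in J_n$ for all $n$, then
$u\precsim e$ for every nonzero $e\in M$.
\end{theorem}

\begin{proof}
We first show that $u\precsim5e$ for all $e\ne0$. Under the second
hypothesis, this follows from Lemma \ref{absorb} with $d=u$. If $G$ is
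amenable, let $m$ be least with $u\precsim me$. Then
$3u\precsim2\lceil m/2\rceil e$, so Proposition \ref{threetwo} and Lemma
\ref{absorb} give $u\precsim(\lceil m/2\rceil+2)e$. Hence $m\le5$.

Since $25u\precsim5e$, there are $25$ nonzero elements whose sum is at
most $5e$. By refinement and the pigeonhole principle, there are five
nonzero elements $a_j$ whose sum is at most $e$. By minimality and
refinement, any two nonzero elements have a common nonzero lower bound
for $\precsim$. So there is an $f\ne0$ with $f\precsim a_j$ for all $j$,
and $u\precsim5f\precsim e$.
\end{proof}

\section{Purely infinite simplicity}

Recall that $A$ is \emph{strictly unperforated} if $mP\prec mQ$ implies
$P\prec Q$ for finitely generated projective modules, where $\prec$ means
``isomorphic to a proper direct summand of''. This implies that $A$ is
\emph{almost unperforated}, by which we mean that $V(A)$ is. Write
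$x\ll y$ if $(k+1)x\le ky$ for some $k\ge1$. Following \cite{OPR}, a
monoid has \emph{$\omega$-comparison} if, whenever $x\ll y_i$ for all
$i\ge1$, we have $x\le y_1+\dots+y_r$ for some $r$. Almost unperforation
is the case in which $r=1$ always suffices.

If $A$ is an exchange ring, then $V(A)$ has refinement and
$V(A/I)\cong V(A)/V(I)$ for every ideal $I$ \cite[Section 1]{AGOP}. If
moreover its Jacobson radical $J(A)$ is zero, then $A$ has (SP)
\cite[Proposition 1.9]{Nic}.

\begin{noname}\label{graded}
Let $M$ be the monoid of isomorphism classes of graded finitely generated
projective right $R$-modules, and put $u=[R]$. The group $G$ acts on $M$
by the shifts $(gP)_{gh}=P_h$, and each element of $M$ lies below a sum
of translates of $u$. Since $A$ is the ring of graded endomorphisms of
$R$, the order-ideal generated by $u$ is identified with $V(A)$. Left
multiplication by $s_+$ shows that
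\begin{equation}\label{shift}
u=su+[(1-p_s)R]\qquad(s\in S).
\end{equation}
Given finitely many $g_i\in G$, there is an $s\in S$ with all $sg_i\in S$,
and then $sg_iu\le u$. Thus each finite subset of $M$ has a translate
inside $V(A)$. In particular, $M$ inherits refinement and almost
unperforation from $V(A)$. Note also that shifting does not change the
underlying ungraded module.
\end{noname}

\begin{theorem}\label{main}
Assume that $p_s\ne1$ for some $s\in S$, and that one of the following
holds:

{\rm(a)} $A$ is a simple ring with {\rm(SP)}, and $V(A)$ has
$\omega$-comparison.

{\rm(b)} $A$ is an almost unperforated exchange ring with no simple
artinian factor ring.

{\rm(c)} $A$ is an almost unperforated exchange ring, $G$ is amenable,
and {\rm(TF)} holds.

{\rm(d)} $A$ is an almost unperforated exchange ring, and all finitely
generated subgroups of $G$ have subexponential growth.

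\noindent Then $R=\sopas$ is purely infinite simple if and only if it is
simple.
\end{theorem}

\begin{proof}
Assume that $R$ is simple. Since $p_s\ne0,1$, it is not a division ring.
By Theorem \ref{dominate}, it suffices to verify (SP) and (TF), and to
show that $1\lesssim_Re$ for every nonzero idempotent $e\in A$. Write
(\ref{shift}) as $u=su+w$, with $w\ne0$.

\smallskip
\emph{Case} (a). The idempotents $p_{s^i}$ decrease strictly, so $A$ is
not artinian. By Lemma \ref{sp}(c), it has no nonzero abelian
idempotents, and (TF) holds. Each $p_t$ is full in $A$, so $t^{-1}u$ lies
below a multiple of $u$ for all $t\in S$, and hence $M=V(A)$.

We use the estimate from \cite[Lemma 5.1]{AGGP}. Given $0\ne y\in M$,
choose $m$ with $u\le mw$ and $u\le my$. Then $(m+1)su\le m(su+w)=mu$,
and so $(m+1)^js^ju\le m^ju\le m^{j+1}y$ for all $j$. Thus
$u\ll s^{-j}y$ for large $j$.

Now choose orthogonal nonzero idempotents $e_1,e_2,\ldots\le e$, and
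integers $j_i$ with $u\ll s^{-j_i}[e_iR]$. By $\omega$-comparison,
$u\le\sum_{i\le r}s^{-j_i}[e_iR]$ for some $r$. Forgetting the grading,
we obtain $1\lesssim_Re_1+\dots+e_r\le e$.

\smallskip
\emph{Cases} (b)--(d). Let $a\in J(A)$, $x\in R_g$ and $y\in R_{g^{-1}}$.
For all $b\in A$, the element $1-aybx$ is invertible, and hence so is
$1-bxay$, with inverse in $A$. Thus $xay\in J(A)$. It follows that
$1\notin RJ(A)R$, so $J(A)=0$ and (SP) holds.

For a nonzero idempotent $e\in A$, we can write $1=\sum x_iey_i$ with
$x_i\in R_{g_i}$ and $y_i\in R_{g_i^{-1}}$. This gives
$u\le\sum_{i=1}^kg_i[eR]$. By refinement, each nonzero element of $M$
lies above a translate of some such $[eR]$, so the action is minimal.
From $u+w\precsim u$ we get $u+mw\precsim u$ for all $m$, and then
$2u\precsim u$ by minimality. Theorem \ref{monoid} now gives
$u\precsim[eR]$ in cases (c) and (d), whence $1\lesssim_Re$. This
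finishes case (c).

In case (b), we claim that $u\in J_n$ for all $n$, so that Theorem
\ref{monoid} applies here too. Otherwise, some maximal ideal $P$ of $A$
contains all idempotents $f$ with $n{\cdot}f\lesssim_A1$. Since $A/P$ is
a simple nonartinian exchange ring, Lemma \ref{sp}(c) provides a nonzero
element of $V(A/P)$ whose $n$-th multiple lies below $[A/P]$. Lifting it,
we find $z\in V(A)\setminus V(P)$ and $v\in V(P)$ with $nz\le u+v$. By
(\ref{W}), $z=z'+z''$ with $z'\le v$ and $nz''\le u$. Then $z\in V(P)$,
a contradiction.

It remains to check (TF) in cases (b) and (d). We show that there are no
nonzero abelian idempotents. Suppose that $e$ is one, and let $k$ be as
above. By Lemma \ref{div}(a), if $z\ne0$ and $nz$ lies below a sum of $r$
translates of $u$, then $n<2kr$. In case (b), this contradicts
$u\in J_{2k}$. In case (d), let $E$ be a finite set of group elements
implementing $2u\precsim u$. Then $E^j$ implements $2^ju\precsim u$, so
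that $2^ju\le\sum_{g\in E^j}g^{-1}u$. Hence $2^j<2k|E^j|$ for all $j$,
contrary to the growth hypothesis.
\end{proof}

An outer action on a simple ring yields a simple ring $R$
\cite[Theorem 4.1]{AGGP}, so case (a) contains \cite[Theorem 5.3]{AGGP}.
We record a special case of (d).

\begin{corollary}
Let $A$ be an ultramatricial algebra, or any strictly unperforated
exchange ring. If $S$ is commutative, some $p_s\ne1$, and $\sopas$ is
simple, then $\sopas$ is purely infinite. \qed
\end{corollary}

This covers the algebra $U_\infty(k)$ and all the simple algebraic
Cuntz--Krieger algebras of \cite[Section 2]{AGGP}, whose coefficient
rings are in general not simple.

\section{Examples}

Fix a field $K$. The dynamical part of our first example follows the
method of Boldrini and Prasad \cite{BP}, who let a generic free group of
homeomorphisms preserve a V-measure with values in a perforated monoid.
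We add a contracting homeomorphism, and transfer the failure of
comparison to the ring. The first lemma is a case of Wehrung's embedding
method \cite{W2}, and the second uses Bergman's theorem in the manner of
Ara and Exel \cite{AE}.

\begin{lemma}\label{nil}
There is a countable commutative semigroup $N$, with an absorbing element
$\infty$ and an element $\varepsilon\ne\infty$, such that every element
has a multiple equal to $\infty$, and every equation $a_1+a_2=b_1+b_2$ in
$N$ has a refinement in $N$.
\end{lemma}

\begin{proof}
Start with $\{\varepsilon,\infty\}$, all sums being $\infty$. By taking a
union of a chain, it suffices to embed a semigroup $N$ with all the
properties except the last into another such semigroup, with the same
$\infty$, in which one given equation can be refined.

Let $N^0=N\sqcup\{0\}$, and let $P$ be the direct sum of $N^0$ and the
free commutative monoid on $z_{11},z_{12},z_{21},z_{22}$. Put
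$r_i=z_{i1}+z_{i2}$ and $c_j=z_{1j}+z_{2j}$, and let $\equiv$ be the
congruence generated by $r_i\equiv a_i$ and $c_j\equiv b_j$. The
submonoid $C$ generated by the $r_i$ and $c_j$ consists of the elements
$\sum n_{ij}z_{ij}$ with $n_{11}+n_{22}=n_{12}+n_{21}$, and its only
defining relation is $r_1+r_2=c_1+c_2$. Hence $N^0\oplus C$ is a union of
congruence classes. The retraction $N^0\oplus C\to N^0$ given by
$r_i\mapsto a_i$ and $c_j\mapsto b_j$ is constant on these classes, so
$N^0$ embeds in $P/{\equiv}$.

Choose $n$ with $na_i=nb_j=\infty$ for all $i,j$. An element of
$N^0\oplus C$ lying above $2nz_{ij}$ involves $r_i$ or $c_j$ at least $n$
times, so it retracts to $\infty$. Therefore the semigroup ideal of
$P/{\equiv}$ generated by $\infty$ and the $2nz_{ij}$ meets $N^0$ only in
$\infty$. Collapse this ideal to a point, and delete $0$.
\end{proof}

\begin{lemma}\label{bergman}
Let a free group $L$ act on a compact zero-dimensional space $Y$, and let
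$D$ be the algebra of locally constant functions $Y\to K$. Then $V(D*L)$
is generated by the classes $[1_W]$ of clopen sets. Every invariant
finitely additive measure on the clopen sets, with values in a
commutative monoid, extends to a homomorphism on $V(D*L)$.
\end{lemma}

\begin{proof}
Take finitely many members $l_i$ of a basis of $L$, clopen partitions
$\mathcal P_i$, and a clopen partition $\mathcal P$ refining all the
$\mathcal P_i$ and $l_i\mathcal P_i$. Form an algebra $B$ by adjoining to
$K^{\mathcal P}$ units $l_i$ with $l_i1_Wl_i^{-1}=1_{l_iW}$ for
$W\in\mathcal P_i$. This amounts to adjoining universal isomorphisms
$1_WB\cong1_{l_iW}B$. By \cite[Theorem 5.2]{Berg}, adjoining a universal
isomorphism between two nonzero finitely generated projective modules
changes $V$ only by identifying their classes. So $V(B)$ is presented by
the generators $\mathcal P$ and the relations $[1_W]=[1_{l_iW}]$. Now
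$D*L$ is the direct limit of these algebras, and $V$ preserves direct
limits.
\end{proof}

\begin{theorem}\label{ex1}
There is a simple $K$-algebra $R$ which is not purely infinite and has
both of the following descriptions.

{\rm(a)} $R=\atpm$, where $A$ is simple and stably finite with
{\rm(SP)}, the action is outer, and $\alpha(1)\ne1$.

{\rm(b)} $R=\sop*_{\alpha'}A'*_{\alpha'}S$, where $A'$ is commutative and
ultramatricial, $S^{-1}S$ is a free group, {\rm(TF)} holds, and some
$p_s\ne1$.
\end{theorem}

\begin{proof}
With $N$ as in Lemma \ref{nil}, the set
$\Lambda=\{0\}\sqcup(N\times\Q_{>0})$ is a countable conical refinement
monoid, and each of its nonzero elements is an order-unit. Refining
$a+\infty=\infty+\infty$ shows that each $a\in N$ is a sum $a'+a''$.
Refining $a'+\infty=a''+\infty$ then gives $a=2c+c'$ with $c,c'\in N$.
So each nonzero element of $\Lambda$ lies above twice a nonzero element.

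Let $m$ be a V-measure of total mass $(\infty,1)$ on a space $U$, and let
$\sigma$ be the automorphism $(a,q)\mapsto(a,q/2)$ of $\Lambda$. As
$(\infty,1)=2(\infty,\frac12)$, there is by (\ref{vmeas}) a homeomorphism
$t$ of $U$ onto a proper clopen subset with $m(tW)=\sigma m(W)$. Passing
to the direct limit along $t$, we obtain a locally compact space
$X=\bigcup_nt^{-n}U$ on which $t$ is a homeomorphism. Extend $m$ to the
compact open subsets of $X$ so that $m(tW)=\sigma m(W)$ still holds, and
write $m=(\mu,\nu)$. Since
$(\infty,1)=(\varepsilon,\frac12)+(\infty,\frac12)$, some clopen
$E\subseteq U$ has $\mu(E)=\varepsilon$.

Let $\Gamma$ be the group of homeomorphisms of $X$ preserving $m$. It is
a Polish group under pointwise convergence on the countable set of
compact open sets. By (\ref{vmeas}), disjoint compact open sets of equal
mass are interchanged by an element of $\Gamma$ supported on their union.
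Thus each nonempty open set supports a nontrivial element of $\Gamma$.
Moreover, $\Gamma$ acts minimally. Indeed, if $W$ and $W'$ are disjoint
nonempty compact open sets, then $m(W)$ lies below a multiple of $m(W')$,
so $W$ splits into pieces each of which can be moved into $W'$.

Let $F$ be the free group on $t,g_1,g_2,\dots$. A sequence
$(\gamma_i)$ in $\Gamma$ defines an action of $F$ on $X$, with $g_i$
acting as $\gamma_i$. We claim that for each $w\ne1$ in $F$, the fixed
set of $w$ is nowhere dense for a comeagre set of sequences. For powers
of $t$ this is clear, since they rescale $\nu$. Otherwise, we use
induction on length. After conjugating and inverting, we may assume that
$w=s_\ell\cdots s_1$ is cyclically reduced and $s_1=g_i$.

For a nonempty compact open set $W$, the condition $w|_W\ne\mathrm{id}$
is open, and it suffices to show that it is dense. Take a sequence for
which all shorter nontrivial words have nowhere dense fixed sets, and
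suppose that $w|_W=\mathrm{id}$. There are arbitrarily small nonempty
compact open sets $W_0\subseteq W$ for which the sets
$s_j\cdots s_1W_0$, $0\le j<\ell$, are disjoint. Replace $\gamma_i$ by
$\gamma_i\delta$, where $1\ne\delta\in\Gamma$ is supported in $W_0$. This
is an arbitrarily small perturbation. Since $s_\ell\ne g_i^{-1}$, it
affects only the first step of the path from $W_0$, so $w$ now acts on
$W_0$ as $\delta$. The claim follows.

The sequences that are dense in $\Gamma$ also form a comeagre set. So we
can fix a topologically free action of $F$ for which the $g_i$ already
act minimally. Let $F_0$ be the kernel of the map $F\to\Z$ with
$t\mapsto1$ and $g_i\mapsto0$. Then $F$ preserves $\mu$, and the free
group $F_0$ preserves $\nu$. Let $Y$ be the one-point compactification of
$X$, and extend $\mu$ and $\nu$ by giving the value $\infty$ to clopen
neighbourhoods of the new point. With $D$ as in Lemma \ref{bergman}, set
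$$R=1_U(D*F)1_U,\qquad A=1_U(D*F_0)1_U.$$

Let $r=\sum f_gg$ belong to either ring, with $f_h\ne0$. By topological
freeness, there is a nonempty compact open set $W$ on which $f_h$ is a
nonzero constant, and which misses $gh^{-1}W$ for all the other $g$ that
occur. Then $1_Wrh^{-1}1_W$ is a nonzero multiple of $1_W$, and $1_W$ is
full by minimality. Hence $R$ and $A$ are simple and have (SP).

By Lemma \ref{bergman}, $\mu$ extends to $V(D*F)$. As
$\infty\not\le\varepsilon$, we have $1_U\not\lesssim_R1_E$, so $R$ is not
purely infinite. Likewise, $\nu$ extends to a homomorphism
$V(D*F_0)\to[0,\infty]$ which vanishes only at $0$ and is finite at
$[1_U]$. Thus $A$ is stably finite.

The map $F\to\Z$ grades $R$ with degree zero component $A$. The elements
$t_+=t1_U$ and $t_-=1_Ut^{-1}$ satisfy $t_-t_+=1_U\ne t_+t_-$, so
$R=\atpm$ by \cite[Lemma 2.4]{AGGP}. The action is outer because the
$\alpha^i(1)$ are pairwise inequivalent in $A$. This proves (a).

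For (b), put $S=\{g\in F\mid gU\subseteq U\}$. For any $g\in F$, we have
$t^ng\in S$ for large $n$, so $F=S^{-1}S$. Now apply \cite[Proposition
3.3]{AGGP}, with $A'=1_UD$.
\end{proof}

Part (a) shows that strict unperforation cannot be deleted from
\cite[Theorem 5.3]{AGGP}. Part (b) shows that amenability cannot be
deleted from Theorem \ref{main}(c), nor the condition on factor rings
from Theorem \ref{main}(b).

We turn to (SP). Call an element $a$ of a $K$-algebra $B$ \emph{thin} if
$a\notin aBa$, and $cad=0$ implies $ca=0$ or $ad=0$. In that case,
\begin{equation}\label{thin}
c\oplus c\not\lesssim a\qquad\text{and}\qquad f\not\lesssim a
\end{equation}
for all nonzero $c\in B$ and all nonzero idempotent matrices $f$. The
first assertion follows by looking at an off-diagonal entry. For the
second, suppose that $f=cad$, where $c=fc$ is a column and $d$ is a row.
Then $ca\ne0$ and $ca(dca-1)=0$, whence $a=adca$, which is impossible.

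\begin{lemma}\label{adjoin}
Let $a$ be thin in $B$, and let $b$ be a matrix over $B$ with
$b\not\lesssim a$. Form $B'$ by adjoining universally a row $x$ and a
column $y$ with $xby=1$. Then $B$ embeds in $B'$, the element $a$ is thin
in $B'$, and only the scalars in $B$ commute with $x_1$.
\end{lemma}

\begin{proof}
After permuting and scaling, we can choose a basis of $B$ containing $1$
and $b_{11}$. Use as reductions the multiplication table of $B$ and
$$x_1b_{11}y_1\longmapsto1-\sum_{(i,j)\ne(1,1)}x_ib_{ij}y_j.$$
Order words by the number of new letters, then lexicographically by
these letters with $x_1,y_1$ largest, and then by length. The displayed
reduction creates no ambiguities. By the Diamond Lemma \cite{Dia}, $B'$
has a basis of \emph{normal words} $\beta_0z_1\beta_1\cdots z_r\beta_r$,
where the $\beta_k$ are basis elements, the $z_k$ are entries of $x$ or
$y$, and $x_1b_{11}y_1$ does not occur. This gives the first and last
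assertions.

The \emph{pattern} of a normal word is the word in the symbols
$\mathsf x,\mathsf y$ recording the types of $z_1,\dots,z_r$. Sorting by
pattern gives a $B$-bimodule decomposition
$B'=\bigoplus_\omega B'_\omega$, with $B$ as the component of the empty
pattern. Hence $a\notin aB'a$. Moreover, $B'_\omega B'_{\omega'}$
involves only $\omega\omega'$ and shorter patterns.

Suppose that $\xi a\ne0\ne a\eta$. Order the patterns by length and then
lexicographically, and take the largest $\omega,\omega'$ with
$\xi_\omega a\ne0\ne a\eta_{\omega'}$. It suffices to show that
$\xi_\omega a\eta_{\omega'}$ has a nonzero $\omega\omega'$-component. If
$\omega$ ends with $\mathsf x$ and $\omega'$ begins with $\mathsf y$,
write
$$\xi_\omega=\sum_i\xi_ixc_i,\qquad\eta_{\omega'}=\sum_jd_jy\eta_j,$$
with distinct normal words $\xi_i$, distinct normal words $\eta_j$,
columns $c_i$ and rows $d_j$ over $B$. The component in question vanishes
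only if every $c_iad_j$ lies in $Kb$. But $c_ia\ne0\ne ad_j$ for some
$i,j$. Then $c_iad_j\ne0$ by thinness, and $c_iad_j\notin Kb$ because
$b\not\lesssim a$. In the remaining cases no reduction occurs at the
junction. The product then vanishes only if $cad=0$ for all final
coefficients $c$ of $\xi_\omega$ and all initial coefficients $d$ of
$\eta_{\omega'}$, and thinness again excludes this.
\end{proof}

\begin{theorem}\label{ex2}
There is a simple $K$-algebra $R=\atpm$ which is not purely infinite,
although $A$ is simple and strictly unperforated, the action is outer,
and $\alpha(1)\ne1$.
\end{theorem}

\begin{proof}
Let $T=K\langle t_+,t_-\mid t_-t_+=1\rangle$ and $B_0=T*_KK[a]$, graded by
$\deg t_\pm=\pm1$ and $\deg a=0$. As a vector space,
$B_0=\bigoplus_{r\ge1}T^{\otimes r}$, with $\xi a\eta=\xi\otimes\eta$. So
$a$ is thin in $B_0$. Given $B_j$, well-order the matrices $b$ over its
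degree zero component, and treat them in turn. If $b\not\lesssim a$ in
the algebra built so far, apply Lemma \ref{adjoin}, giving the new
generators degree zero. Take unions at limit stages; these preserve
thinness. Call the result $B_{j+1}$, and put $R=\bigcup_jB_j$.

Let $A$ be the degree zero component of $R$. By \cite[Lemma 2.4]{AGGP},
$R=\atpm$, with $p=\alpha(1)=t_+t_-\ne1$. Each matrix $b$ over $A$
satisfies $b\lesssim_Ra$ or $1\lesssim_Ab$. By (\ref{thin}), we have
$1\lesssim_Ac\oplus c$ for all nonzero $c\in A$, so $A$ is simple. We
also have $1\lesssim_Af$ for all nonzero idempotent matrices $f$. Taking
$f=p$ and $f=1-p$ gives $2{\cdot}1\lesssim_A1$. Hence $P\prec Q$ for all
nonzero finitely generated projective $A$-modules $P,Q$, and $A$ is
strictly unperforated.

If the pair $(\alpha^i,\alpha^j)$ is inner in the sense of \cite[Section
4]{AGGP}, there is a nonzero $v\in\alpha^i(1)A\alpha^j(1)$ with
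$\alpha^i(c)v=v\alpha^j(c)$ for all $c\in A$. Then $t_-^ivt_+^j$ is a
nonzero element of degree $j-i$ centralizing $A$. It commutes with a
generator $x_1$ adjoined after it appears, so it is a scalar, and $i=j$.
Thus the action is outer, and $R$ is simple by \cite[Theorem 4.1]{AGGP}.
Finally, $1\not\lesssim_Ra$ by (\ref{thin}), so $R$ is not purely
infinite.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad} S. Adams, \emph{Trees and amenable equivalence relations},
Ergodic Theory Dynam. Systems \textbf{10} (1990), 1--14.

\bibitem{AE} P. Ara and R. Exel, \emph{Dynamical systems associated to
separated graphs, graph algebras, and paradoxical decompositions}, Adv.
Math. \textbf{252} (2014), 748--804.

\bibitem{AGGP} P. Ara, M.A. Gonz\'alez-Barroso, K.R. Goodearl and E.
Pardo, \emph{Fractional skew monoid rings}, J. Algebra \textbf{278}
(2004), 104--126; arXiv:math/0307320.

\bibitem{AGOP} P. Ara, K.R. Goodearl, K.C. O'Meara and E. Pardo,
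\emph{Separative cancellation for projective modules over exchange
rings}, Israel J. Math. \textbf{105} (1998), 105--137.

\bibitem{AGP} P. Ara, K.R. Goodearl and E. Pardo, \emph{$K_0$ of purely
infinite simple regular rings}, K-Theory \textbf{26} (2002), 69--100.

\bibitem{Berg} G.M. Bergman, \emph{Coproducts and some universal ring
constructions}, Trans. Amer. Math. Soc. \textbf{200} (1974), 33--88.

\bibitem{Dia} G.M. Bergman, \emph{The diamond lemma for ring theory},
Adv. Math. \textbf{29} (1978), 178--218.

\bibitem{BP} P. Boldrini and A. Prasad, \emph{Topologically free minimal
actions without dynamical comparison}, arXiv:2607.01896.

\bibitem{COP} T.M. Carlsen, E. Ortega and E. Pardo, \emph{Simple
Cuntz--Pimsner rings}, arXiv:1110.6923.

\bibitem{Dob} H. Dobbertin, \emph{Refinement monoids, Vaught monoids, and
Boolean algebras}, Math. Ann. \textbf{265} (1983), 473--487.

\bibitem{ET} G. Elek and \'A. Tim\'ar, \emph{The almost finite--purely
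infinite dichotomy for minimal amenable ample groupoids},
arXiv:2610.06713.

\bibitem{GS} M. Ghaffari and H.-H. Su, \emph{Distributed degree
splitting, edge coloring, and orientations}, Proc. SODA 2017, 2505--2523.

\bibitem{GL} E. Glasner and C. Liu, \emph{Comparison and almost
finiteness for actions of amenable groups}, arXiv:2609.23702.

\bibitem{LMW} C. Liu, X. Ma and J. Wu, \emph{Groupoid strict comparison
for ample groupoids: fiberwise supramenability and topological
amenability}, arXiv:2610.08511.

\bibitem{Nic} W.K. Nicholson, \emph{Lifting idempotents and exchange
rings}, Trans. Amer. Math. Soc. \textbf{229} (1977), 269--278.

\bibitem{NO} P. Nystedt and J. \"Oinert, \emph{Simple semigroup graded
rings}, arXiv:1308.3459.

\bibitem{OPR} E. Ortega, F. Perera and M. R\o rdam, \emph{The corona
factorization property, stability, and the Cuntz semigroup of a
C*-algebra}, Int. Math. Res. Not. (2012), 34--66.

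\bibitem{Rai} T. Rainone, \emph{Finiteness and paradoxical decompositions
in C*-dynamical systems}, J. Noncommut. Geom. \textbf{11} (2017),
791--822.

\bibitem{W1} F. Wehrung, \emph{Injective positively ordered monoids I},
J. Pure Appl. Algebra \textbf{83} (1992), 43--82.

\bibitem{W2} F. Wehrung, \emph{Embedding simple commutative monoids into
simple refinement monoids}, Semigroup Forum \textbf{56} (1998), 104--129.

\bibitem{W3} F. Wehrung, \emph{Refinement Monoids, Equidecomposability
Types, and Boolean Inverse Semigroups}, Lecture Notes in Math. 2188,
Springer, 2017.

\end{thebibliography}

\end{document}
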